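\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Optimal $L^{q}$-error estimates for irregular functionals of random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{TTY}, Taguchi, Tanaka and Yuasa proved that
$\e[|f(X)-f(\hX)|^{q}]\leq C\,\e[|X-\hX|^{p}]^{\frac{1-q/r}{1+p}}$
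when $f\in BV(\real^d)$, the random vectors $X,\hX$ have bounded densities, and $f(X),f(\hX)\in L^{r}$.
In this article, we raise the exponent to $\frac{1-q/r}{1+p-p/r}$, which is optimal for $r\geq d/(d-1)$, and we obtain a dimension-free constant, which is optimal if $p\geq1$ or $r=\infty$.
For an arbitrary locally integrable $f$, we show that the worst-case error is equivalent to a $K$-functional.
The main idea for $BV$ is to replace the joint law of $(X,\hX)$ by optimal transport plans.
We also prove the exact rate $n^{-1/2}$ for bounded $BV$ functionals of the Euler--Maruyama scheme with Lipschitz, uniformly elliptic coefficients.
This rate can fail if ellipticity is replaced by boundedness of the terminal density, which answers a question of Avikainen.
\end{abstract}

\section{Introduction}\label{sec_1}

Let $X^{(n)}$ be the Euler--Maruyama scheme with $n$ steps for a stochastic differential equation (SDE) with solution $X$.
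The cost of the multilevel Monte Carlo (MLMC) method of Giles \cite{Gi08} for $\e[f(X(T))]$ is governed by the case $q=2$ of
\begin{align}\label{MSE}
\e\left[\left|f(X(T))-f(X^{(n)}(T))\right|^{q}\right].
\end{align}
If $f$ has jumps, a bound for \eqref{MSE} does not follow from the strong error alone, and one needs information on the laws.
Avikainen \cite{Av07,Av09} obtained such a bound for functions of bounded variation on $\real$ (see \cite{Ta20} for a one-dimensional generalization).
The multi-dimensional result is the following, and we know of no later improvement of it.

\begin{Thm}[Theorem 2.11 in \cite{TTY}]\label{Thm_TTY}
Let $p\in(0,\infty)$ and $1\leq q<r\leq\infty$.
Suppose that $X,\hX$ are $\real^d$-valued and have bounded densities, and that $f\in BV(\real^d)$ satisfies $f(X),f(\hX)\in L^r(\Omega)$, with $f$ bounded if $r=\infty$.
Then
\[
\e\left[|f(X)-f(\hX)|^{q}\right]\leq C\,\e\left[|X-\hX|^{p}\right]^{\frac{1-q/r}{1+p}},
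\]
where $C$ depends on $d,p,q,r$, the total variation of $f$, the two $L^r$-norms and the bounds for the densities.
\end{Thm}

The proof in \cite{TTY} uses the Hardy--Littlewood maximal operator, and its constant grows exponentially with $d$.
The exponent is known to be optimal for $r=\infty$.
Remark 2.14 (ii) of \cite{TTY} raises the possibility that one bounded density suffices, as it does for $d=1$.
For \eqref{MSE}, Theorem \ref{Thm_TTY} gives the rate $n^{-\delta/2}$ for every $\delta<1$.
A loss is already present in dimension one: Table 1 in \cite{Gi13} lists the proved order $n^{-1/2}\log n$ against the observed order $n^{-1/2}$.
Avikainen proved a lower bound of order $n^{-1/2}$ for geometric Brownian motion, and asked whether the upper and lower rates can be made equal \cite[Section 1]{Av07}.

In this article, we prove that if both densities are bounded by $\rho$, then for $p\geq1$,
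\begin{align}\label{intro_main}
\e\left[|f(X)-f(\hX)|^{q}\right]
\leq K_r^{q-p\alpha}\left\{(2\rho V(f))^{p}\,\e\left[|X-\hX|^{p}\right]\right\}^{\alpha},
\quad \alpha=\frac{1-q/r}{1+p-p/r}.
\end{align}
Here $V(f)$ is the total variation and $K_r\leq\|f(X)\|_r+\|f(\hX)\|_r$.
Theorem \ref{main_0} also covers $p<1$ and two different density bounds.
Theorem \ref{main_1} shows that the exponent and the constant in \eqref{intro_main} are optimal, and that the second density cannot be dropped when $d\geq2$.
Theorem \ref{main_2} determines the worst-case error up to constants for \emph{every} locally integrable $f$, and so characterizes the functions which satisfy an estimate of Avikainen's type.

No choice of $p<\infty$ in \eqref{intro_main} gives the rate $n^{-1/2}$ for \eqref{MSE}.
To reach it, we show that the moments of $\sqrt n\,|X(T)-X^{(n)}(T)|$ remain under control when either terminal value is fixed.
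Under the assumptions of \cite{TTY}, this bounds \eqref{MSE} by a modulus of continuity of $f$ at scale $n^{-1/2}$, and there is an SDE for which the bound can be reversed for all $f$ (Theorem \ref{main_3}).
Thus Avikainen's question has a positive answer for elliptic equations.
Under his original assumptions the answer is negative (Theorem \ref{main_4}).

Several ideas come from earlier work.
The density bound along optimal transport is due to McCann \cite{Mc97}, and Loeper \cite{Lo06} used it to estimate differences of integrals of Sobolev functions.
For an indicator function and $p=1$, \eqref{intro_main} is a form of the Wasserstein uncertainty principle of \cite{SaSt}.
That principle was proved with the optimal exponent and a dimension-free constant in \cite{CaFa} (see also \cite{DeFa}), and with the optimal constant on the line and the circle in \cite{DuSa}.
The coarea formula is used as in \cite{TTY}.
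The proof of Theorem \ref{main_2} is a stopping argument of Calder\'on--Zygmund type; see \cite{DeSc79,Sh} for related descriptions of $K$-functionals of Sobolev spaces.

Section \ref{sec_2} recalls the tools and proves the estimates for general random vectors.
Section \ref{sec_3} treats the Euler--Maruyama scheme and the MLMC method.

\subsection*{Notations}
All functions are Borel.
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $r':=r/(r-1)$ with $\infty':=1$, and $d^{*}:=d/(d-1)$ with $1^*:=\infty$.
The density of a random vector $Z$ is $p_Z$.
The closed ball with center $x$ and radius $s$ is $B(x;s)$, and $\fint$ denotes an average with respect to Lebesgue measure.
Given $X,\hX$ and $f$, we put
\[
\Delta:=|X-\hX|,\qquad \Delta_f:=|f(X)-f(\hX)|.
\]
Constants $C$ may change from line to line.

\section{Optimal multi-dimensional Avikainen's estimates}\label{sec_2}

\subsection{Function spaces}
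For $f\in L^1_{\mathrm{loc}}(\real^d)$, let $V(f):=|Df|(\real^d)\in[0,\infty]$ be the total variation, so that $BV(\real^d)=\{f\in L^1~;~V(f)<\infty\}$.
We use three facts from \cite[Chapter 3]{AFP}.
The mollifications $f_j$ of $f$ converge to $f$ a.e.\ and satisfy $\int|\nabla f_j|\leq V(f)$.
The coarea formula $V(f)=\int_\real V(\1_{\{f>t\}})\rd t$ holds.
Finally, $\|f\|_{L^{d^*}}\leq C_dV(f)$ for $f\in BV(\real^d)$.

For $\rho>0$ and $m\in[1,\infty)$, we define
\[
\|h\|_{m,\rho}:=\sup\{\|h(Z)\|_m~;~p_Z\leq\rho\}\leq\min\{\rho^{1/m}\|h\|_{L^m},\|h\|_{L^\infty}\}.
\]
If $\lambda:=\|h\|_{m,\rho}<\infty$, then testing with uniform laws on sets of measure $1/\rho$ shows first that $\Leb(\{|h|>\lambda\})<1/\rho$, and then that
\begin{align}\label{split}
\rho\int_{\{|h|>\lambda\}}|h|^m\rd x\leq\lambda^m.
\end{align}
So $\|\cdot\|_{m,\rho}$ is a norm on $L^m+L^\infty$.
For $\gamma\in(0,1]$, let $[g]_\gamma:=\sup_{x\neq y}|g(x)-g(y)|/|x-y|^\gamma$.

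\subsection{Displacement interpolation and maximal estimates}
For $\rho,\hr\in(0,\infty)$, put
\[
\rho_t:=\left((1-t)\rho^{-1/d}+t\hr^{\,-1/d}\right)^{-d},\qquad \br:=\int_0^1\rho_t\,\rd t.
\]
By convexity $\br\leq(\rho+\hr)/2$, with equality if $\rho=\hr$.
If $d\geq2$ and $\rho\leq\hr$, then
\begin{align}\label{mean}
\br=\frac1{d-1}\sum_{k=1}^{d-1}\rho^{k/d}\hr^{\,1-k/d}\leq\rho^{1/d}\hr^{\,1-1/d}.
\end{align}

\begin{Lem}[\cite{Mc97} for $\kappa=2$, \cite{AGS} in general]\label{Lem_OT}
Let $\kappa\in(1,\infty)$, and let $\mu,\nu$ be compactly supported measures of equal mass with densities bounded by $\rho$ and $\hr$.
There is a coupling $\pi$ of $\mu$ and $\nu$ which minimizes $\int|x-y|^\kappa\rd\pi$.
For each $t\in[0,1]$, its image under $(x,y)\mapsto(1-t)x+ty$ has a density $u_t\leq\rho_t$.
\end{Lem}

For the reader's convenience we recall the reason.
By Theorems 6.2.4 and 6.2.7 in \cite{AGS}, $\pi$ is induced by a map $S$ whose approximate differential is $\mu$-a.e.\ diagonalizable with non-negative eigenvalues.
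With $S_t:=(1-t)\mathrm{id}+tS$, one has $u_t(S_t)\det\nabla S_t=u_0$ $\mu$-a.e.\ (see the proof of Proposition 9.3.9 there).
Since $t\mapsto(\det\nabla S_t)^{1/d}$ is concave, $u_t(S_t)^{-1/d}\geq(1-t)u_0^{-1/d}+tu_1(S)^{-1/d}$.

Let $M$ be the Hardy--Littlewood maximal operator.
It is bounded on $L^m$ for $m>1$ \cite{St70}.
Since $Mh\leq\lambda+M(h\1_{\{|h|>\lambda\}})$, it follows from \eqref{split} that
\begin{align}\label{max}
\|Mh\|_{m,\rho}\leq C_{d,m}\|h\|_{m,\rho},\qquad m\in(1,\infty).
\end{align}
We also recall \cite[Lemma 2.13]{TTY}: if $g\in W^{1,1}_{\mathrm{loc}}(\real^d)$, then for all $x,y$ outside a null set,
\begin{align}\label{pw}
|g(x)-g(y)|\leq C_d|x-y|\{M|\nabla g|(x)+M|\nabla g|(y)\}.
\end{align}

\subsection{Main results}
We begin with functions of bounded variation.

\begin{Thm}\label{main_0}
Let $p\in(0,\infty)$ and $1\leq q<r\leq\infty$.
Let $X,\hX:\Omega\to\real^d$ satisfy $p_X\leq\rho$ and $p_{\hX}\leq\hr$.
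Let $f\in L^1_{\mathrm{loc}}(\real^d)$ satisfy $V(f)<\infty$ and
\[
K_r:=\inf_{a\in\real}\left\{\|f(X)-a\|_r+\|f(\hX)-a\|_r\right\}<\infty.
\]
Then
\begin{align}\label{main_0_1}
\e\left[|f(X)-f(\hX)|^q\right]\leq c\,K_r^{q-p\alpha}\left\{(2\br\,V(f))^p\,\e\left[|X-\hX|^p\right]\right\}^{\alpha},
\end{align}
where
\[
\alpha=\alpha(p,q,r):=\frac{1-q/r}{1+p-p/r},\qquad
c:=\begin{cases}1,&\text{if }p\geq1,\\ \{(1+p/r')2^{-p/r'}\}^{r'\alpha},&\text{if }p<1.\end{cases}
\]
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(i)]
We have $1\leq c<1.07$, because $r'\alpha\leq1$ and $1\leq(1+s)2^{-s}\leq2/(e\log2)$ on $[0,1]$.
\item[(ii)]
For every $r<\infty$, $\alpha$ is strictly larger than the exponent in Theorem \ref{Thm_TTY}.
Moreover, $K_{d^*}<\infty$ for all $f\in BV(\real^d)$ by Sobolev's inequality.
Hence the assumptions of Theorem \ref{Thm_TTY} give the exponent $\alpha(p,q,\max\{r,d^*\})$.
By Theorem \ref{main_1} (i), this is the best exponent for all values of $d,p,q,r$.
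\end{itemize}
\end{Rem}

The proof rests on the following lemma.
It replaces the given coupling by one for which the difference quotient of $f$ is integrable.

\begin{Lem}\label{Lem_key}
Let $X,\hX,f$ be as in Theorem \ref{main_0}, let $\kappa>1$, and let $A$ be an event on which $X$ and $\hX$ are bounded.
There is a measure $\pi$ on $\real^d\times\real^d$, with marginals dominated by the laws of $X$ and $\hX$, such that
\begin{gather*}
\int|x-y|^\kappa\rd\pi\leq\e[\Delta^\kappa\1_A],\qquad
\int|f(x)-f(y)|\rd\pi\geq\e[\Delta_f\1_A],\\
\int_{\{x\neq y\}}\frac{|f(x)-f(y)|}{|x-y|}\rd\pi\leq2\br\,V(f).
\end{gather*}
\end{Lem}

\begin{proof}
Let $A_\pm:=A\cap\{\pm(f(X)-f(\hX))>0\}$, and let $\mu_\pm,\nu_\pm$ be the images of $\p|_{A_\pm}$ under $X,\hX$.
Let $\pi_\pm$ be their couplings from Lemma \ref{Lem_OT}, and put $\pi:=\pi_++\pi_-$.
The first inequality follows from minimality.
The function $f$ is integrable for $\mu_\pm$ and $\nu_\pm$, and
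\[
\e[\Delta_f\1_{A_\pm}]=\pm\left(\int f\rd\mu_\pm-\int f\rd\nu_\pm\right)\leq\int|f(x)-f(y)|\rd\pi_\pm,
\]
which gives the second.
For the mollifications $f_j$, Lemma \ref{Lem_OT} yields
\[
\int_{\{x\neq y\}}\frac{|f_j(x)-f_j(y)|}{|x-y|}\rd\pi_\pm
\leq\int_0^1\!\!\int|\nabla f_j((1-t)x+ty)|\,\rd\pi_\pm\,\rd t\leq\br\,V(f).
\]
Both marginals of $\pi_\pm$ are absolutely continuous, so Fatou's lemma gives the third inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_0}]
Put $L:=2\br V(f)$ and $\beta:=1/(p+r')$.
We may assume $L>0$ and $\e[\Delta^p]<\infty$.
Note that $\|\Delta_f\|_r\leq K_r$.

\emph{Step 1: $q=1$ and $p\geq1$.}
We show that for every event $A$,
\begin{align}\label{step1}
\e[\Delta_f\1_A]\leq K_r^{1-p\beta}\{L^p\,\e[\Delta^p\1_A]\}^\beta.
\end{align}
By monotone convergence we may assume that $X,\hX$ are bounded on $A$.
Take $\kappa>p$ and $\pi$ from Lemma \ref{Lem_key}.
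Put $b:=1/(\kappa+r')$ and $F(x,y):=|f(x)-f(y)|$.
The marginal condition gives $\|F\|_{L^r(\pi)}\leq K_r$.
Off the diagonal,
\[
F=\left(F/|x-y|\right)^{\kappa b}\left(|x-y|^\kappa\right)^{b}F^{1-\kappa b},
\qquad\text{and}\qquad \kappa b+b+\frac{1-\kappa b}{r}=1.
\]
H\"older's inequality gives $\e[\Delta_f\1_A]\leq\int F\rd\pi\leq L^{\kappa b}\,\e[\Delta^\kappa\1_A]^bK_r^{1-\kappa b}$.
Letting $\kappa\downarrow p$ proves \eqref{step1}.

\emph{Step 2: $q=1$ and $p<1$.}
Let $S_t$ be the event that exactly one of $f(X),f(\hX)$ exceeds $t$, and let $L_t:=2\br V(\1_{\{f>t\}})$.
Then $\int\1_{S_t}\rd t=\Delta_f$ and $\int L_t\rd t=L$.
Fix $u>0$ and $t$ with $L_t<\infty$.
Apply \eqref{step1} to $\1_{\{f>t\}}$ and $A:=S_t\cap\{\Delta<u\}$, with the parameters $(p,r)=(1,\infty)$.
As $K_\infty\leq1$ for an indicator function, we get $\p(A)^2\leq L_t\e[\Delta\1_A]$.
Therefore
\[
\e[(u-\Delta)_+\1_{S_t}]=u\p(A)-\e[\Delta\1_A]\leq\sup_{y\geq0}\{u\sqrt{L_ty}-y\}=L_tu^2/4.
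\]
Integration in $t$ gives $\e[\Delta_f(u-\Delta)_+]\leq Lu^2/4$.
Put $s:=p/r'\in(0,1)$.
For $v>0$ and $x\geq0$,
\[
(v^s-x^s)_+=sv^{s-1}(v-x)_++s(1-s)\int_0^vu^{s-2}(u-x)_+\rd u.
\]
It follows that
\[
v^s\e[\Delta_f]-\e[\Delta_f\Delta^s]\leq\frac{sL}{2(1+s)}v^{1+s}.
\]
We may assume $\e[\Delta_f]>0$, and we choose $v:=2\e[\Delta_f]/L$.
With H\"older's inequality, this gives
\[
\e[\Delta_f]^{1+s}\leq(1+s)2^{-s}L^s\e[\Delta_f\Delta^s]\leq(1+s)2^{-s}L^sK_r\e[\Delta^p]^{1/r'}.
\]
Since $1/(1+s)=r'\beta=1-p\beta$ and $\alpha(p,1,r)=\beta$, this is \eqref{main_0_1} for $q=1$.

\emph{Step 3: general $q$.}
Let $\theta:=(1-q/r)r'\in(0,1]$.
H\"older's inequality gives $\e[\Delta_f^q]\leq\e[\Delta_f]^\theta K_r^{q-\theta}$, and $\theta\beta=\alpha$.
\end{proof}

\subsubsection*{Optimality}

\begin{Thm}\label{main_1}
Let $p\in(0,\infty)$ and $1\leq q<r\leq\infty$.
\begin{itemize}
\item[(i)]
If $r\geq d^*$, there are $f\in BV(\real^d)\cap L^r(\real^d)$ and pairs $(X_k,\hX_k)$ with densities at most $2$ such that, for every $\alpha'>\alpha$,
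\[
\e[|f(X_k)-f(\hX_k)|^q]\big/\e[|X_k-\hX_k|^p]^{\alpha'}\to\infty.
\]
\item[(ii)]
In every dimension, $c$ in \eqref{main_0_1} cannot be replaced by a number less than $1$.
If $p\geq1$ or $r=\infty$, it cannot be replaced by any smaller number.
\item[(iii)]
Let $d\geq2$ and $\hr\geq2\rho$.
If \eqref{main_0_1} holds for all $f,X,\hX$ with a number $\rho'$ in place of $\br$, then $\rho'\geq c_{p,q,r}\,d^{-1}\rho^{1/d}\hr^{\,1-1/d}$ with $c_{p,q,r}>0$.
So \eqref{mean} has the correct order.
\item[(iv)]
Let $d\geq2$, and let $X$ be uniform on $(0,1)^d$.
There are $\1_E\in BV(\real^d)$ and absolutely continuous $\hX_k$ such that $\|X-\hX_k\|_\infty\to0$ and $\e[|\1_E(X)-\1_E(\hX_k)|^q]\geq1/2$.
\end{itemize}
\end{Thm}

\begin{proof}
(i)
Put $P_k:=2^{-k}$, $w_k:=P_k^{1/r'}$ and, if $d\geq2$, $l_k:=P_k^{1/(r(d-1))}$.
The condition $r\geq d^*$ says that $w_k\leq l_k$.
Let $e_1$ be the first basis vector.
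The box $Q_k:=3ke_1+(0,w_k)\times(0,l_k)^{d-1}$ has volume $P_k$ and perimeter at most $2dP_k/w_k=2dP_k^{1/r}$.
Hence $f:=\sum_kk^{-2}P_k^{-1/r}\1_{Q_k}\in BV\cap L^r$.
Let $X_k$ be uniform on $3ke_1+(0,1)^d$, and let $\hX_k:=X_k+w_k\1_{Q_k}(X_k)e_1$.
Then $\e[\Delta^p]=P_k^{1+p/r'}$ and $\e[\Delta_f^q]=k^{-2q}P_k^{1-q/r}=k^{-2q}\e[\Delta^p]^\alpha$.

(ii)
Let $f:=\1_{(0,1)^d}$, so that $V(f)=2d$, and let $0<w<1/2$.
Let $G$ be the union of the $2d$ disjoint slabs
\[
\{x~;~|x_i-a|<w,\ x_j\in(w,1-w)\text{ for }j\neq i\},\qquad 1\leq i\leq d,\ a\in\{0,1\}.
\]
Let $X$ be uniform on $G$.
Obtain $\hX$ by exchanging the inner and outer halves of each slab, either by translations of length $w$ or by reflection in the face.
In both cases $\hX$ is uniform on $G$, $\Delta_f=1$, $K_r=1$ and $2\br V(f)=w^{-1}(1-2w)^{1-d}$.
Moreover, $\e[\Delta^p]=w^p$ for the translations, and $\e[\Delta^p]=(2w)^p/(1+p)$ for the reflection.
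As $w\to0$, the first choice gives the lower bound $1$.
The second gives $\{(1+p)2^{-p}\}^\alpha$, which is $c$ when $p<1$ and $r=\infty$.

(iii)
Let $B(0;a)$ and $B(0;b)$ have volumes $1/\rho$ and $1/\hr$.
Let $X$ be uniform on $B(0;a)$, $\hX:=(b/a)X$ and $f:=\1_{B(0;b)}$.
Then $\e[\Delta_f^q]\geq1/2$, $K_r\leq1$, $\Delta\leq a$ and $aV(f)=d\rho^{-1/d}\hr^{\,1/d-1}$.
Insert these in \eqref{main_0_1}.

(iv)
Let $E\subset(0,1)^d$ be a dense union of open balls whose radii satisfy $\sum_ir_i^{d-1}<\infty$, and with $\Leb(E)\leq1/2$.
Then $\1_E\in BV(\real^d)$.
Divide $(0,1)^d$ into cubes of side $1/k$.
Given that $X$ lies in the cube $Q$, let $\hX_k$ be uniform on $E\cap Q$.
Then $|X-\hX_k|\leq\sqrt d/k$ and $\hX_k\in E$, while $\p(X\notin E)\geq1/2$.
\end{proof}

\begin{Rem}
Two constants are not determined exactly.
For $p<1$ and $r<\infty$, we know the best $c$ only within the factor $1.07$.
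For $\rho\neq\hr$ and $d\geq2$, we know only the order of the best replacement for $\br$.
For $d=1$, Avikainen's estimate shows that the larger density bound is not needed.
\end{Rem}

\subsubsection*{Arbitrary functions}
In \cite{TTY}, several Sobolev-type spaces are treated one by one.
For bounded densities, the following theorem treats all functions at once.
For $p\in(0,\infty)$, $q\in[1,\infty)$ and $\rho,\ve>0$, define the worst-case error
\[
\mathcal E(f;\rho,\ve):=\sup\left\{\|f(X)-f(\hX)\|_q~;~p_X\leq\rho,\ p_{\hX}\leq\rho,\ \e[|X-\hX|^p]\leq\ve^p\right\},
\]
where the probability space may vary.
Define also the $K$-functional
\[
\mathcal K(f;\rho,\ve):=\inf_{g\in W^{1,1}_{\mathrm{loc}}}
\begin{cases}
\|f-g\|_{q,\rho}+\ve\|\nabla g\|_{m,\rho},&\text{if }p>q,\text{ where }\frac1m=\frac1q-\frac1p,\\[2pt]
\|f-g\|_{q,\rho}+\ve^{p/q}[g]_{p/q},&\text{if }p\leq q.
\end{cases}
\]

\begin{Thm}\label{main_2}
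There is $C=C(d,p,q)$ such that for all $f\in L^1_{\mathrm{loc}}(\real^d)$ and $\rho,\ve>0$,
\[
C^{-1}\mathcal K(f;\rho,\ve)\leq\mathcal E(f;\rho,\ve)\leq C\,\mathcal K(f;\rho,\ve).
\]
In particular, for $a>0$, an estimate $\e[\Delta_f^q]\leq C'\e[\Delta^p]^{a}$ holds for all pairs with densities at most $\rho$ if and only if $\sup_{\ve>0}\ve^{-pa/q}\mathcal K(f;\rho,\ve)<\infty$.
\end{Thm}

\begin{proof}
We have $\|\Delta_f\|_q\leq2\|f-g\|_{q,\rho}+\|\Delta_g\|_q$.
If $p\leq q$, then $\|\Delta_g\|_q\leq\ve^{p/q}[g]_{p/q}$.
If $p>q$, then $m>1$, and \eqref{pw}, H\"older's inequality and \eqref{max} give $\|\Delta_g\|_q\leq C\ve\|\nabla g\|_{m,\rho}$.
This proves the upper bound.

For the lower bound, take any finite $\omega>\mathcal E(f;\rho,\ve)$, and replace $f$ by $f(\ve\,\cdot)/\omega$ and $\rho$ by $\rho\ve^d$.
We may thus assume $\ve=1$ and $\mathcal E\leq1$, and we must show $\mathcal K\leq C$.
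Put $\gamma:=p/q$.

\emph{Step 1: finite measures.}
Let $\Lambda>0$.
Let $\pi$ be a measure on $\real^d\times\real^d$ whose mass and whose integral of $|x-y|^p$ are at most $\Lambda$, and whose marginals have densities at most $\Lambda\rho$.
Then
\begin{align}\label{measure}
\int|f(x)-f(y)|^q\rd\pi\leq\Lambda.
\end{align}
Indeed, let $u_1,u_2$ be the marginal densities of $\pi/\Lambda$.
Since $\rho-\max\{u_1,u_2\}$ has infinite integral, we can add mass on the diagonal to make $\pi/\Lambda$ a probability measure whose marginal densities are still at most $\rho$.

\emph{Step 2: a stopping radius.}
For a ball $B$, put $o(B):=(\fint_B\fint_B|f(x)-f(y)|^q\rd x\rd y)^{1/q}$.
Call $B=B(y;s)$ \emph{bad} if $s\geq1$ and $o(B)^q>(2s)^p$.
Let $B_i=B(y_i;s_i)$ be finitely many disjoint bad balls, and put
\[
S:=\rho\sum_i\Leb(B_i)(2s_i)^p,\qquad
\rd\pi:=\rho\sum_i\frac{\1_{B_i}(x)\1_{B_i}(y)}{\Leb(B_i)}\rd x\rd y.
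\]
Step 1 applies with $\Lambda=\max\{1,S\}$, and gives $S<\rho\sum_i\Leb(B_i)o(B_i)^q\leq\max\{1,S\}$.
Hence $S<1$.
In particular, the radii of bad balls are bounded, and $S\leq1$ for countable disjoint families.
Define
\[
R(x):=\max\Big\{1,\ \sup_{B(y;s)\text{ bad}}\big(2s-|x-y|/2\big)\Big\}.
\]
This function is bounded and $\frac12$-Lipschitz.
If $B(x;t)$ is bad, then $R(x)\geq2t$.
Consequently,
\begin{align}\label{good}
o(B(x;t))\leq(2t)^\gamma\qquad\text{for all }t\geq R(x).
\end{align}
By Vitali's covering lemma, there are disjoint bad balls $B_i=B(y_i;s_i)$ such that every bad ball $B(y;s)$ meets some $B_i$ with $s\leq2s_i$.
If $R(x)>1$, there is a bad ball with $2s-|x-y|/2>R(x)/2$.
Then $R(x)<4s$ and $|x-y|<4s$, so $R(x)<8s_i$ and $|x-y_i|\leq11s_i$ for some $i$.
Thus $R^p\leq1+\sum_i(8s_i)^p\1_{B(y_i;11s_i)}$, and
\begin{align}\label{Rmoment}
\e[R(Z)^p]\leq1+4^p11^d\qquad\text{whenever }p_Z\leq\rho.
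\end{align}

\emph{Step 3: the smooth part.}
Let $\phi$ be a smooth probability density supported in $B(0;1)$.
Put $G(x,t):=\int f(x+tz)\phi(z)\rd z$ and $g(x):=G(x,R(x))$.
The first derivatives of $t^{-d}\phi((y-x)/t)$ in $x$ and $t$ are bounded by $Ct^{-d-1}$, are supported in $y\in B(x;t)$, and have zero integral in $y$.
By \eqref{good},
\begin{align}\label{gradG}
|\nabla_{x,t}G(x,t)|\leq Ct^{-1}o(B(x;t))\leq Ct^{\gamma-1}\qquad\text{for }t\geq R(x).
\end{align}
So $g$ is locally Lipschitz and $|\nabla g|\leq CR^{\gamma-1}$ a.e.
If $p>q$, then $m(\gamma-1)=p$, and \eqref{Rmoment} gives $\|\nabla g\|_{m,\rho}\leq C$.

If $p\leq q$, let $\ell:=|x-y|>0$ and $t:=R(x)+\ell$.
Then $t\geq R$ on the segment from $x$ to $y$.
Integrate \eqref{gradG} along the polygon with vertices $(x,R(x))$, $(x,t)$, $(y,t)$, $(y,R(y))$.
The first and last edges have length at most $3\ell/2$, so each contributes at most $C\int_0^{3\ell/2}\tau^{\gamma-1}\rd\tau$.
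The middle edge contributes at most $C\ell t^{\gamma-1}\leq C\ell^\gamma$.
Hence $[g]_\gamma\leq C$.

\emph{Step 4: the remainder.}
Let $p_Z\leq\rho$, let $U$ be independent of $Z$ with density $\phi$, and put $\widehat Z:=Z+R(Z)U$.
For $|u|\leq1$, the map $x\mapsto x+R(x)u$ has a $2$-Lipschitz inverse, so $p_{\widehat Z}\leq2^d\rho$.
Also $\e[|Z-\widehat Z|^p]\leq C$ by \eqref{Rmoment}.
Since $g(Z)=\e[f(\widehat Z)\,|\,Z]$, Jensen's inequality and \eqref{measure} give
\[
\e[|f(Z)-g(Z)|^q]\leq\e[|f(Z)-f(\widehat Z)|^q]\leq C.
\]
Thus $\|f-g\|_{q,\rho}\leq C$, and the proof is complete.
\end{proof}

\section{Applications}\label{sec_3}
Let $B$ be a $d$-dimensional Brownian motion with filtration $(\mathscr F_t)$.
We consider
\[
\rd X(t)=b(t,X(t))\rd t+\sigma(t,X(t))\rd B(t),\qquad X(0)=x_0,\quad t\in[0,T].
\]
The scheme $X^{(n)}$ solves the same equation with the coefficients evaluated at $(\eta_n(t),X^{(n)}(\eta_n(t)))$, where $\eta_n(t):=(T/n)\lfloor nt/T\rfloor$.
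We use the assumption of \cite[Theorem 3.6]{TTY}:
\begin{itemize}
\item[(H)] $b$ and $\sigma$ are bounded, Lipschitz in space and $\frac12$-H\"older in time, and $\sigma\sigma^\top$ is uniformly elliptic.
\end{itemize}
In this section $\ve:=n^{-1/2}$, $e(t):=X(t)-X^{(n)}(t)$ and $\Delta:=|e(T)|$.
Constants do not depend on $n$.

\subsection{Upper bounds for weighted density functions}
It is standard (see, e.g., \cite{KP}) that $X(t)-X^{(n)}(\eta_n(t))$ is $O(\ve)$ in every $L^a$, uniformly in $t$.
The integrands in the equation for $e$ are therefore $O(\ve)$ in every $L^a$.
The Burkholder--Davis--Gundy inequality gives
\begin{align}\label{incr}
\|e(t)-e(s)\|_a\leq C_a\ve|t-s|^{1/2},\qquad a\in[2,\infty).
\end{align}
This also holds for Lipschitz coefficients that do not depend on time, without boundedness or ellipticity.

\begin{Lem}\label{Lem_cond}
Assume \eqref{incr}.
Let $W\geq0$ be a random variable with $\e[W|\mathscr F_t]\leq\Lambda(T-t)^{-d/2}$ a.s.\ for every $t\in[0,T)$.
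Then $\e[(1+\Delta/\ve)^kW]\leq C_k\Lambda$ for every $k\geq1$.
\end{Lem}

\begin{proof}
We may assume $\Lambda=1$.
Put $t_j:=T(1-2^{-j})$, $\xi_j:=e(t_j)-e(t_{j-1})$ and $W_j:=\e[W|\mathscr F_{t_j}]$.
Then $\|W_j\|_1=\e[W]\leq T^{-d/2}$ and $\|W_j\|_\infty\leq C2^{jd/2}$.
With $a:=2d$, we get $\|W_j\|_{a'}\leq\|W_j\|_1^{1/a'}\|W_j\|_\infty^{1/a}\leq C2^{j/4}$.
Since $\xi_j$ is $\mathscr F_{t_j}$-measurable,
\[
\e[|\xi_j|^kW]=\e[|\xi_j|^kW_j]\leq\|\xi_j\|_{ka}^k\|W_j\|_{a'}\leq C\ve^k2^{-jk/2+j/4}\leq C\ve^k2^{-jk/4}.
\]
Now $e(T)=\sum_{j\geq1}\xi_j$, and Minkowski's inequality in $L^k(W\rd\p)$ completes the proof.
\end{proof}

\begin{Lem}\label{Lem_weight}
Assume {\rm (H)}.
There is $\lambda>0$ such that, with $w(y):=e^{-\lambda|y-x_0|^2}$,
\[
\e\left[(1+\Delta/\ve)^kw(Y)^{-2}\varphi(Y)\right]\leq C_k\int_{\real^d}\varphi(y)\rd y
\]
for $Y\in\{X(T),X^{(n)}(T)\}$, all $k\geq1$ and all $\varphi\geq0$.
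\end{Lem}

\begin{proof}
By \cite[Theorem 2.1]{LeMe10}, the transition density of $X^{(n)}$ from $x$ to $y$ between grid times $s<t$ is at most $C(t-s)^{-d/2}\exp(-c|y-x|^2/(t-s))$, uniformly in $n$.
For $Y=X^{(n)}(T)$ and a suitable $\lambda>0$, it follows that
\begin{align}\label{dens}
p_Y\leq Cw^4,\qquad\e[\varphi(Y)|\mathscr F_t]\leq C(T-t)^{-d/2}\int\varphi\quad\text{for }t<T.
\end{align}
To check the second bound for $t<T-T/n$, condition on the first grid time $t^+\geq t$, which satisfies $T-t^+\geq(T-t)/2$.
For $t\geq T-T/n$, the conditional law is Gaussian with covariance at least $c(T-t)I$.
Letting $n\to\infty$ with $\varphi$ continuous and compactly supported, we see that \eqref{dens} also holds for $Y=X(T)$.
By the Cauchy--Schwarz inequality, the expectation in the statement is at most
\[
\e[(1+\Delta/\ve)^{2k}\varphi(Y)]^{1/2}\,\e[w(Y)^{-4}\varphi(Y)]^{1/2}.
\]
Apply Lemma \ref{Lem_cond} to the first factor and \eqref{dens} to the second.
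\end{proof}

\subsection{Euler--Maruyama scheme and multilevel Monte Carlo method}
For $\lambda>0$, define the weighted modulus of continuity
\[
\omega_{q,\lambda}(f,\ve):=\int_{\real^d}e^{-\lambda|y-x_0|^2}\fint_{B(0;\ve)}|f(y+z)-f(y)|^q\,\rd z\,\rd y.
\]

\begin{Thm}\label{main_3}
Let $q\in[1,\infty)$.
\begin{itemize}
\item[(i)]
Under {\rm (H)}, there are $C,\lambda>0$ such that for all $f\in L^1_{\mathrm{loc}}(\real^d)$ and $n\geq1$,
\[
\e\left[|f(X(T))-f(X^{(n)}(T))|^q\right]\leq C\,\omega_{q,\lambda}(f,n^{-1/2}).
\]
\item[(ii)]
In every dimension, there are an SDE satisfying {\rm (H)} and $c,\lambda'>0$ such that the left hand side is at least $c\,\omega_{q,\lambda'}(f,n^{-1/2})$ for all $f$ and $n$.
\end{itemize}
\end{Thm}

\begin{proof}
(i)
Take $w$ from Lemma \ref{Lem_weight}, and put $\Theta(y):=\fint_{B(0;\ve)}|f(y+z)-f(y)|^q\rd z$.
Let $g$ be the mollification of $f$ with a standard kernel supported in $B(0;\ve/2)$.
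The gradient of the kernel has zero integral.
Hence Jensen's inequality gives
\[
|f-g|^q\leq C\Theta,\qquad|\nabla g(v)|^q\leq C\ve^{-q-d}\int_{B(v;\ve/2)}\Theta(y)\rd y.
\]
By \eqref{dens}, $\e[|f(Y)-g(Y)|^q]\leq C\int w\Theta$ for both terminal values $Y$.

Let $Y^*$ be a terminal value that is farthest from $x_0$.
If $v$ lies on the segment between the two terminal values and $y\in B(v;\ve/2)$, then $|y-Y^*|\leq\Delta+\ve$ and $|y-x_0|\leq|Y^*-x_0|+1$.
With $\psi(z):=\ve^{-d}(1+|z|/\ve)^{-d-1}$, it follows that
\[
\ve^{-d}\leq(2+\Delta/\ve)^{d+1}\psi(Y^*-y),\qquad1\leq e^{2\lambda}w(y)w(Y^*)^{-2}.
\]
The mean value theorem now gives
\[
|g(X(T))-g(X^{(n)}(T))|^q\leq C(1+\Delta/\ve)^{q+d+1}\sum_Yw(Y)^{-2}\,(\psi*(w\Theta))(Y),
\]
where the sum is over the two terminal values.
Since $\int\psi$ depends only on $d$, Lemma \ref{Lem_weight} bounds the expectation by $C\int w\Theta=C\omega_{q,\lambda}(f,\ve)$.

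(ii)
Take $T=1$, $x_0=0$, $b=0$ and $\sigma(t,x)=s(t)I$, where
\[
s:=4+\sum_{k\geq1}2^{-k/2}h_k,\qquad h_k(t):=\cos(2^{k+1}\pi t).
\]
This Weierstrass function is $\frac12$-H\"older, and $1\leq s\leq7$.
Write $s\circ\eta_n=\mu s+u$ with $\mu\in\real$ and $u$ orthogonal to $s$ in $L^2(0,1)$.
Then $\mu\geq1/49$, and $|\mu-1|+\|u\|_{L^2}\leq C\|s\circ\eta_n-s\|_{L^2}\leq C\ve$.
The step function $s\circ\eta_n$ has total variation at most $C\sqrt n$.
Integration by parts gives $|\langle s\circ\eta_n,h_k\rangle|\leq C2^{-k}\sqrt n$, whereas $\langle s,h_k\rangle=2^{-k/2}/2$.
Choosing $2^k\in[An,2An)$ with a large constant $A$, we obtain $\|u\|_{L^2}\geq|\langle u,h_k\rangle|\geq c\ve$.

Now $X^{(n)}(1)=\mu X(1)+\int_0^1u\,\rd B$, and the two terms are independent Gaussian vectors.
Hence the density of $(X(1),X^{(n)}(1)-X(1))$ at $(y,z)$ is at least $c\ve^{-d}e^{-\lambda'|y|^2}$ for $|z|\leq\ve$.
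Integrate $|f(y+z)-f(y)|^q$ against this bound.
\end{proof}

\begin{Cor}\label{Cor_rate}
Assume {\rm (H)}, and let $q\in[1,\infty)$.
\begin{itemize}
\item[(i)]
If $f\in BV_{\mathrm{loc}}(\real^d)$, then \eqref{MSE} is at most
\[
C\|f\|_{L^\infty}^{q-1}\,n^{-1/2}\int_{\real^d}e^{-\lambda|y-x_0|^2/2}\,|Df|(\rd y),
\]
where the factor $\|f\|_{L^\infty}^{q-1}$ is omitted if $q=1$.
\item[(ii)]
Let $f\in W^{s,m}(\real^d)$ with $s\in(0,1]$ and $m\in[1,\infty)$, and let $f$ be bounded if $q>m$.
Then \eqref{MSE} is $O(n^{-s\min\{q,m\}/2})$.
\end{itemize}
\end{Cor}

\begin{proof}
(i)
For $|z|\leq1$, we have $\int w(y)|f(y+z)-f(y)|\rd y\leq C|z|\int w^{1/2}\rd|Df|$.
For smooth $f$ this follows by integration along segments, since $w(y)\leq Cw(v)^{1/2}$ for $|y-v|\leq2$.
The general case follows by mollification.

(ii)
The definition of $W^{s,m}$ gives $\omega_{m,\lambda}(f,\ve)\leq C\ve^{sm}$.
Use Jensen's inequality if $q\leq m$, and the boundedness of $f$ if $q>m$.
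\end{proof}

\begin{Rem}
Part (i) gives the rate $n^{-1/2}$ for bounded $BV$ functions and for indicators of half-spaces.
By Theorem \ref{main_3} (ii), this rate is exact for the indicator of a ball or a half-space.
Part (i) also gives $n^{-1/2}$ for bounded functions in Orlicz--Sobolev spaces and in Sobolev spaces with variable exponents, whose gradients lie in $L^1+L^\infty$.
The rates in \cite[Theorem 3.6]{TTY} are $n^{-\delta/2}$ with $\delta<1$ for $BV$, $n^{-q/(2q+2)}$ for these two classes, and $n^{-smq/(2m+2q)}$ for $W^{s,m}$.
\end{Rem}

\begin{Eg}
Assume in addition the smoothness conditions of \cite[Example 3.8]{TTY}, under which the weak order is one for bounded measurable $f$ \cite{GoLa08}.
Suppose that \eqref{MSE} with $q=2$ is $O(n^{-\beta})$.
By the complexity theorem \cite[Theorem 3.1]{Gi08}, the MLMC method reaches the mean squared error $\tau^2$ at cost $O(\tau^{-3+\beta})$ if $\beta<1$, and at cost $O(\tau^{-2}(\log\tau)^2)$ if $\beta=1$.
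Corollary \ref{Cor_rate} therefore gives the cost $O(\tau^{-5/2})$ for $f\in BV\cap L^\infty$, and $O(\tau^{-2}(\log\tau)^2)$ for $f\in W^{1,2}\cap L^\infty$.
\end{Eg}

\subsection{Equations without uniform ellipticity}
Avikainen \cite{Av07} considers $d=1$ and coefficients that are $C^1$ and Lipschitz in space and $\frac12$-H\"older in time.
Instead of ellipticity, he assumes only that $X(T)$ has a bounded density.
For the equation that he used to prove his lower bound, Lemma \ref{Lem_cond} removes the loss.

\begin{Eg}
Let $\rd X=X\rd B$, $X(0)=1$, and let $K>0$.
Given $\mathscr F_t$, the density of $X(T)$ at $y>0$ is at most $y^{-1}(T-t)^{-1/2}$.
So Lemma \ref{Lem_cond} applies to $W:=(1+|X(T)-K|/\ve)^{-2}\1_{\{X(T)\geq K/2\}}$ with $\Lambda=4\ve/K$.
If $K$ lies between $X(T)$ and $X^{(n)}(T)$, then $\Delta>K/2$ or $(1+\Delta/\ve)^2W\geq1$.
This event therefore has probability at most $CK^{-1}n^{-1/2}$.
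\end{Eg}

In general, however, a bounded density is not enough.

\begin{Thm}\label{main_4}
Let $d=1$, $T=1$, $x_0=0$ and $b=0$.
There is a bounded $\sigma$, which is $\frac12$-H\"older in time and has a bounded continuous space derivative, such that $X(1)$ has a bounded density and
\[
\limsup_{n\to\infty}\sqrt n\,\sup_{K\in\real}\left|\p(X^{(n)}(1)>K)-\p(X(1)>K)\right|=\infty.
\]
\end{Thm}

\begin{proof}
Write $X_\sigma,X_\sigma^{(n)}$ to show the coefficient.
Let $\Phi_\tau$ be the distribution function of $N(0,\tau^2)$, and put
\[
\mathrm{err}(\sigma,n,\tau):=\e[\Phi_\tau(X_\sigma^{(n)}(1))]-\e[\Phi_\tau(X_\sigma(1))].
\]
Let $\sigma_0(t):=e^{-1/(1-t)}$ with $\sigma_0(1):=0$.
Since $\sigma_0^2=-\frac12(1-t)^2(\sigma_0^2)'$, we have $\int_t^1\sigma_0^2\leq(1-t)^2\sigma_0(t)^2$.
Let $\mathcal D:=C_c^\infty((0,1)\times\real)$.
For $\sigma\in\sigma_0+\mathcal D$ and $\theta\in\mathcal D$, define
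\[
\sigma^{[n]}(t,x):=\sigma(t,x)+n^{-1/2}\theta(t,x)\cos(2\pi nt).
\]
The perturbation averages out in the equation, but the scheme with $n$ steps sees only the points where the cosine equals $1$.

\emph{Step 1: the effect of one perturbation.}
Let $v(t,x)$ be the expectation of $\Phi_\tau(X_\sigma(1))$ when $X_\sigma$ starts from $x$ at time $t$.
It is smooth with bounded derivatives, and $\partial_tv+\frac12\sigma^2v_{xx}=0$.
If $Y(t)=\int_0^t\zeta\,\rd B$ with $\zeta$ bounded and adapted, It\^o's formula gives
\begin{align}\label{Ito}
\e[\Phi_\tau(Y(1))]-v(0,0)=\frac12\int_0^1\e\left[\{\zeta(t)^2-\sigma(t,Y(t))^2\}v_{xx}(t,Y(t))\right]\rd t.
\end{align}
Both $X_{\sigma^{[n]}}$ and $X^{(n)}_{\sigma^{[n]}}$ converge to $X_\sigma$ in $L^2$, uniformly in $t$.
Put $J(t):=\e[(\sigma\theta v_{xx})(t,X_\sigma(t))]$.
For $Y=X_{\sigma^{[n]}}$, the right hand side of \eqref{Ito} equals $n^{-1/2}\int_0^1J(t)\cos(2\pi nt)\rd t+o(n^{-1/2})$.
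This is $o(n^{-1/2})$ by the Riemann--Lebesgue lemma.

For $Y=X^{(n)}_{\sigma^{[n]}}$, we have $\zeta(t)=(\sigma+n^{-1/2}\theta)(\eta_n(t),Y(\eta_n(t)))$.
It\^o's formula on $[\eta_n(t),t]$ shows that
\[
\e\left[\{\sigma(\eta_n(t),Y(\eta_n(t)))^2-\sigma(t,Y(t))^2\}v_{xx}(t,Y(t))\right]=O(1/n)
\]
uniformly in $t$.
So the right hand side of \eqref{Ito} equals $n^{-1/2}\int_0^1J+o(n^{-1/2})$.
We conclude that
\begin{align}\label{limit}
\lim_{n\to\infty}\sqrt n\,\mathrm{err}(\sigma^{[n]},n,\tau)=\int_0^1J(t)\rd t.
\end{align}

\emph{Step 2: the limit can be made large.}
Fix $j\geq1$.
Choose $a<1$ with $\sigma=\sigma_0$ for $t\geq a$, and fix $a_1\in(a,1)$.
For $t\geq a_1$, $X_\sigma(t)$ is the sum of $X_\sigma(a)$ and an independent centered Gaussian variable whose variance lies in $[\int_a^{a_1}\sigma_0^2,1]$.
Its density is therefore bounded below on $[-2,2]$, uniformly in $t$.
Moreover, $v(t,\cdot)=\Phi_\ell$ with $\ell^2=\tau^2+\int_t^1\sigma_0^2$.
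For $\tau\leq1$, this gives $\e[|v_{xx}(t,X_\sigma(t))|]\geq c/\ell$, with $c>0$ independent of $t$ and $\tau$.
Hence
\[
\int_{a_1}^1\sigma_0(t)\,\e[|v_{xx}(t,X_\sigma(t))|]\rd t
\geq c\int_{a_1}^1\frac{\sigma_0(t)\,\rd t}{\sqrt{\tau^2+(1-t)^2\sigma_0(t)^2}}\to\infty\quad\text{as }\tau\to0.
\]
Fix $\tau$ so that the left hand side exceeds $j2^j$.
Approximating $2^{-j}\1_{(a_1,1)}(t)\,\mathrm{sign}(v_{xx})$, we find $\theta\in\mathcal D$ with $|\theta|\leq2^{-j}$ and $\int_0^1J>j$.

\emph{Step 3: induction.}
Fix $\rho$ larger than the maximum of the Gaussian density of $X_{\sigma_0}(1)$.
Given $\sigma_{j-1}\in\sigma_0+\mathcal D$, take $\tau_j$ and $\theta$ from Step 2 for $\sigma=\sigma_{j-1}$.
Put $\sigma_j:=\sigma_{j-1}^{[n_j]}$, where $n_j\geq j$ is so large that the following hold.
\begin{itemize}
\item[(a)] $\sigma_j-\sigma_{j-1}$ and its space derivative are bounded by $2^{-j}$, and its $\frac12$-H\"older constant in time is at most $5\cdot2^{-j}$.
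\item[(b)] $\mathrm{err}(\sigma_j,n_i,\tau_i)>i\,n_i^{-1/2}$ for all $i\leq j$.
\item[(c)] The density of $X_{\sigma_j}(1)$ has supremum less than $\rho$.
\end{itemize}
Condition (a) can be met because $|\cos(2\pi nt)-\cos(2\pi ns)|\leq2\sqrt{\pi n|t-s|}$.
Condition (b) for $i=j$ follows from \eqref{limit}.
For $i<j$, it follows from the previous stage, since $\mathrm{err}(\cdot,n_i,\tau_i)$ is continuous under uniform convergence of uniformly Lipschitz coefficients.
For (c), take $a_2<1$ such that $\sigma_{j-1}=\sigma_0$ and $\theta=0$ for $t\geq a_2$.
The terminal density for $\sigma_{j-1}^{[n]}$ is the convolution of the law at time $a_2$ with a fixed Gaussian density.
It therefore converges uniformly to the terminal density for $\sigma_{j-1}$ as $n\to\infty$.

By (a), $\sigma:=\lim_j\sigma_j$ has the stated regularity.
By (c) and weak convergence, $X_\sigma(1)$ has a density bounded by $\rho$.
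By (b), $\mathrm{err}(\sigma,n_i,\tau_i)\geq i\,n_i^{-1/2}$ for every $i$.
Finally, $\Phi_{\tau_i}$ is an average of the functions $\1_{(K,\infty)}$, which proves the theorem.
\end{proof}

\end{document}
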